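# A Leonard theorem in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard's theorem characterizes the $q$-Racah polynomials and their limits by duality. Iliev and Terwilliger asked for its analogue in $M$ variables, a classification of $A_M$-Leonard pairs. For every $M\ge4$ we determine the transition matrices of all nondegenerate pairs. There are exactly two families: Griffiths' Krawtchouk polynomials, and a family of multivariable $q$-Racah polynomials attached to a Möbius transformation and $2M+2$ points of the projective line. For $M=2,3$ we obtain the classification under one further hypothesis.

## 1. Introduction

### Background

The $q$-Racah polynomials and their limits are the only finite families of orthogonal polynomials whose duals are again orthogonal polynomials. This is Leonard's theorem [L], recast by Terwilliger [T] as the classification of Leonard pairs.

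There are several multivariable extensions, including those of Gasper and Rahman [GR], van Diejen and Stokman [DS], and Gustafson [Gu]. Iliev [I1] proved that the Gasper–Rahman polynomials are bispectral. These are constructions, and they leave open which families duality forces.

Iliev and Terwilliger [IT] made this question precise by defining Leonard pairs of rank $M$ and asking for their classification. They and Iliev [I2] showed that Griffiths' Krawtchouk polynomials [Gr] give examples. Crampé and Zaimi [CZ] constructed factorized examples of rank two and noted that no multivariate Leonard theorem was known. Further examples and variants appear in [BC, Z], and the question is a basic one for multivariate $P$- and $Q$-polynomial association schemes [BKZZ]. I know of no earlier classification of this kind in any rank $M\ge2$.

### Definitions

Throughout, $n=M+1\ge3$ and $N\ge3$, and the field is $\mathbb C$. Put $\Delta_k=\{x\in\mathbb N^n:|x|=k\}$ and $\Delta=\Delta_N$.

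An *edge* joins the *neighbours* $z+e_j$ and $z+e_l$, where $z\in\Delta_{N-1}$ and $j\ne l$. The *corners* are the points $Ne_i$, and the *facets* are the sets $x_i=0$. The *side* $\{j,l\}$ consists of the points supported on $\{j,l\}$.

Let $V$ have a nondegenerate symmetric bilinear form and two orthonormal bases $(v_x)_{x\in\Delta}$ and $(w_y)_{y\in\Delta}$. A **Leonard pair** consists of two $n$-dimensional spaces $A,B\subset\operatorname{End}V$, both containing the identity, such that:

* $A$ is diagonal in the basis $(v_x)$, and $B$ is diagonal in the basis $(w_y)$;
* the off-diagonal entries of $A$ in the basis $(w_y)$, and of $B$ in the basis $(v_x)$, vanish except between neighbours.

Write $a(x)$ and $b(y)$ for the eigenvalues. The pair is **nondegenerate** if the following conditions hold, together with their duals for $B$.

**(N1)** For every $z\in\Delta_{N-1}$ and every $j$, the map $a\mapsto(\langle aw_{z+e_j},w_{z+e_l}\rangle)_{l\ne j}$ is a bijection $A/\mathbb C\to\mathbb C^{n-1}$.

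**(N2)** No nonzero $a\in A$ vanishes at all the corners, or at one corner and all its neighbours.

Both conditions say that certain determinants are nonzero. For $n=2$, (N1) is the usual requirement "irreducible tridiagonal", and (N2) follows from it. The spaces in [IT] are complements of the scalars in $A$ and $B$. The remaining axioms of [IT], irreducibility and simple joint spectra, follow from (N1).

A pair is **flat** if some nonscalar element of $A$ or $B$ has constant eigenvalue on a facet. An isomorphism of pairs is a linear bijection preserving $A$, $B$ and the labelled eigenlines.

### The two families

We specify the bases up to normalization.

**Krawtchouk pairs $\mathcal K(U)$.** Let $U$ be a complex orthogonal $n\times n$ matrix with no zero entry. In the space of forms of degree $N$ in $X_1,\dots,X_n$, put
$$v_x=\prod_i\Big(\sum_jU_{ij}X_j\Big)^{x_i},\qquad w_y=X^y .$$
Let $A$ and $B$ consist of the linear functions of $x$ and of $y$.

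**Möbius pairs $\mathcal M(g,\alpha,\beta)$.** Let $[\ ,\ ]$ be the determinant on $\mathbb C^2$. Take $g\in SL_2$ and $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\in\mathbb C^2$. Call these data *admissible* if, for $0\le r<N$,
$$g^{r+1}\ne\pm I,\qquad[g^r\alpha_i,\beta_j]\ne0,\qquad [g^r\alpha_i,\alpha_k]\,[g^r\beta_i,\beta_k]\ne0\quad(i\ne k).$$
Put $t_{i,r}=g^r\alpha_i$ and $s_{j,r}=g^{-r}\beta_j$. Let $W$ be the space of binary forms of degree $n-1$, and write $\hat\tau$ for evaluation at $\tau\in\mathbb C^2$. In $V=\operatorname{Sym}^NW^*$ put
$$v_x=\prod_i\prod_{r<x_i}\hat t_{i,r},\qquad w_y=\prod_j\prod_{r<y_j}\hat s_{j,r}.$$
Let $A$ be spanned by $1$ and the functions $x\mapsto\prod_i[t_{i,x_i},\tau]$, $\tau\in\mathbb C^2$. Let $B$ be spanned by $1$ and the functions $y\mapsto\prod_j[s_{j,y_j},\tau]$.

Modulo scaling and conjugation, the data have $2n$ parameters. For $n=2$ this is Rosengren's model [R1] of the $q$-Racah polynomials.

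### Results

**Theorem 1.** The pairs $\mathcal K(U)$, and the pairs $\mathcal M(g,\alpha,\beta)$ with admissible data, are flat nondegenerate Leonard pairs.

**Theorem 2 (Leonard theorem in rank at least four).** Let $n\ge5$. Every nondegenerate Leonard pair is either isomorphic to some $\mathcal M(g,\alpha,\beta)$ with admissible data, or has the same two bases as some $\mathcal K(U)$, up to scaling and reordering.

**Theorem 3 (all ranks).** Let $n\ge3$. Every flat Leonard pair satisfying (N1) is isomorphic to one of the pairs in Theorem 1.

Theorems 2 and 3 are the main new results. The Krawtchouk part of Theorem 1 is essentially in [IT, I2]. I expect the transition coefficients of $\mathcal M$ to be related to the $A_n$ series of [Gu, R2], and I claim no novelty for them as functions.

The scope has three limits.

* Degenerate pairs, such as those of [CZ], are not classified. Neither are families with wider recurrences, such as those of [GR, DS].
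* I do not remove flatness for $n=3,4$. The genus two Macdonald polynomials [AS] suggest that it cannot be removed for $n=4$.
* In the second case of Theorem 2, I do not prove that the reordering is trivial.

## 2. Polynomial structure

Assume (N1) from now on. Every statement about $A$ has a dual for $B$. For $\psi\in V$ write $\psi(x)=\langle\psi,v_x\rangle$ and $\psi(y)=\langle\psi,w_y\rangle$. Put
$$v^i=v_{Ne_i},\quad w^j=w_{Ne_j},\quad G^i_k=\operatorname{span}\{v_x:x_i\ge N-k\},\quad F^j_k=\operatorname{span}\{w_y:y_j\ge N-k\}.$$

The functionals $\theta(x):a\mapsto a(x)$ lie in an affine space with direction $E=(A/\mathbb C)^*$. Let $\mathcal P_k$ be the polynomials of degree at most $k$ on this affine space, so that $\mathcal P_1=A$. For $\xi\in E$, $a(\xi)$ denotes the value of the linear part of $a$.

Define the *edge vectors* $\ell_{jl}(z)=\ell_{lj}(z)\in E$ by
$$a(\ell_{jl}(z))=\langle aw_{z+e_j},w_{z+e_l}\rangle .$$
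Condition (N1) says that $(\ell_{jl}(z))_{l\ne j}$ is a basis of $E$.

**Lemma 1.** Fix $j$.

(a) For $k\le N$, the map $P\mapsto Pw^j$ is a bijection $\mathcal P_k\to F^j_k$. In particular, $w^j(x)\ne0$ for all $x$, and every function on $\Delta$ is $P\circ\theta$ for exactly one $P\in\mathcal P_N$.

(b) There are $f^j_{l,r}\in A/\mathbb C$, for $l\ne j$ and $r<N$, such that $(f^j_{l,z_l})_l$ is dual to $(\ell_{jl}(z))_l$ up to nonzero scalars. The leading form of the polynomial $w_y/w^j$ is a nonzero multiple of $\prod_{l\ne j}\prod_{r<y_l}f^j_{l,r}$.

(c) If $j\in S$, the span of $\{\ell_{jl}(z):l\in S\setminus\{j\}\}$ depends only on the coordinates of $z$ outside $S$.

*Proof.* Let $(f_l(z))$ be the basis dual to $(\ell_{jl}(z))$. In the graded space $\bigoplus F^j_k/F^j_{k-1}$ we have $f_l(z)w_{z+e_j}=w_{z+e_l}$. So $\operatorname{Sym}^k(A/\mathbb C)$ maps onto $F^j_k/F^j_{k-1}$. The dimensions agree, which proves (a).

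For $\zeta\in\Delta_{N-2}$ and distinct $l,m\ne j$, it follows that
$$f_l(\zeta+e_m)f_m(\zeta+e_j)=f_m(\zeta+e_l)f_l(\zeta+e_j).$$
Unique factorization gives $f_l(\zeta+e_m)\parallel f_l(\zeta+e_j)$. So the line of $f_l(z)$ depends only on $z_l$, which proves (b). The span in (c) is the common kernel of the $f^j_{l,z_l}$ with $l\notin S$. ∎

## 3. Existence

We prove Theorem 1 except for (N2), which follows from flatness in §6.

For $\mathcal K(U)$, use the $O(n)$-invariant form for which the vectors $X^y/\sqrt{y!}$ are orthonormal. The function $x_i$ acts as $\sum_{j,l}U_{ij}U_{il}X_j\partial_l$, which connects only neighbours. If $\sum_ic_iU_{ij}U_{il}=0$ for all $l\ne j$, then $(c_iU_{ij})_i$ is proportional to $(U_{ij})_i$, so $c$ is constant. This is (N1). The dual statements are the same, and flatness is clear.

Now consider $\mathcal M$. For $|z|<N$, the functionals $\hat t_{i,z_i}$ form a basis of $W^*$. By induction on the degree, the $v_x$ span $V$, so they form a basis. The same holds for the $w_y$.

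Put $\pi(\tau)=\prod_i[\alpha_i,\tau]$ and define
$$L(\tau)\,\hat u_1\cdots\hat u_N=\pi(\tau)\prod_c\frac{[gu_c,\tau]}{[u_c,\tau]}\hat u_c+[\tau,g\tau]\sum_c\frac{\pi(u_c)}{[u_c,\tau]}\,\hat\tau\prod_{d\ne c}\frac{[gu_d,u_c]}{[u_d,u_c]}\hat u_d. \tag{1}$$
This is the algebraic Bethe ansatz formula for a diagonal entry of the six-vertex monodromy matrix [TF], written projectively.

The right side is symmetric in the $u_c$ and homogeneous of degree $n-1$ in each. The simple poles along $u_c\parallel u_d$ cancel by symmetry. Those along $u_c\parallel\tau$ cancel between the two terms. So (1) defines an operator on $V$ that is polynomial in all the data. We may therefore compute its matrices for generic data and extend by continuity.

On $v_x$, every term of the sum vanishes, because each $u_c$ is some $\alpha_i$ or some $gu_d$. The first term telescopes, giving
$$L(\tau)v_x=\prod_i[t_{i,x_i},\tau]\,v_x.$$
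Write $t_i=t_{i,z_i}$. By the Plücker identity, the eigenvalues at $z+e_i$ and $z+e_k$ differ by
$$[\tau,g\tau]\,[t_i,t_k]\prod_{m\ne i,k}[t_m,\tau]. \tag{2}$$
Thus $L(\tau)$ is a scalar plus $[\tau,g\tau]L'(\tau)$, where $L'$ is an operator-valued form of degree $n-2$. The space $A$ is spanned by $1$ and the coefficients of $L'$, so $\dim A\le n$.

On $w_y$, only the terms with $u_c=s_{j,y_j-1}$ survive in the sum. Put $y=z+e_j$ and $s_k=s_{k,z_k}$, and expand $\hat\tau$ in the $\hat s_l$ by Lagrange interpolation. For $l\ne j$, the coefficient of $w_{z+e_l}$ in $L'(\tau)w_{z+e_j}$ is
$$\frac{\mu_j}{\nu_l}\prod_{k\ne j,l}[s_k,\tau],\qquad \mu_j=\pi(s_j)\prod_k\frac{[g\beta_k,s_j]}{[gs_k,s_j]},\qquad \nu_l=\prod_{k\ne l}[s_k,s_l]. \tag{3}$$
There are no other off-diagonal entries.

Define $[m]_g$ by $g^m=[m]_g\,g-[m-1]_gI$. In $\mu_j$, the factor with $k=j$ equals $[z_j+1]_g$, and the factors with $z_k=0$ equal $1$. Admissibility now shows that $\mu_j$ and $\nu_l$ are finite and nonzero. For fixed $j$, the forms $\prod_{k\ne j,l}[s_k,\tau]$ are a basis in degree $n-2$. Hence $\dim A=n$ and (N1) holds.

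Put $R_j(z)=\mu_j\nu_j$ for $|z|<N$. The ratio
$$\frac{R_l(z+e_j)}{R_l(z)}=\frac{[s_j,gs_l][gs_j,s_l]}{[s_j,s_l]^2}\qquad(j\ne l)$$
is symmetric in $j$ and $l$. So there is a nowhere zero function $m$ with $m(z+e_j)=m(z)R_j(z)$. By (3), $A$ is self-adjoint for the form $\langle w_y,w_{y'}\rangle=m(y)\delta_{yy'}$.

By (N1), $w^j$ is a cyclic vector for $A$. The joint eigenvalues of $A$ are therefore distinct, and the $v_x$ are orthogonal. Replacing $(g,\alpha,\beta)$ by $(g^{-1},\beta,\alpha)$ gives the assertions about $B$. Finally, (2) shows that the nonscalar operator $L'(\alpha_i)$ is constant on the facet $x_i=0$. ∎

## 4. A dichotomy

This section uses only the commutativity of $A$ in the basis $(w_y)$. Commutativity gives two identities in $\Lambda^2E$.

**(C1)** For two points at distance two, the sum of $\ell\wedge\ell'$ over the two-step paths between them is zero. Here $\ell,\ell'$ are the successive edge vectors.

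**(C2)** Let $d(y)\in A^*$ be the diagonal entry at $y$, and put $D_{jm}(z)=d(z+e_j)-d(z+e_m)$. Then, with $k\ne j,m$ in both sums,
$$D_{jm}(z)\wedge\ell_{jm}(z)+\sum_k\ell_{jk}(z)\wedge\ell_{km}(z)+\sum_{z_k>0}\ell_{km}(z+e_j-e_k)\wedge\ell_{jk}(z+e_m-e_k)=0 .$$

Call a triple $\{j,k,m\}$ *planar at $z$* if its three edge vectors span a plane. By Lemma 1(c), both this property and the plane depend only on the *outside part* of $z$, meaning its coordinates outside the triple.

Call the side $\{j,l\}$ *planar* if every triple containing it is planar when its outside part is zero. Call $A$ *planar* if every triple is planar at every $z$. In that case $f^j_{l,r}$ kills every edge in the slice $y_l=r$, so its line does not depend on $j$.

**Lemma 2.** If one side is planar, then $A$ is planar.

*Proof.* Let $\{j,l\}$ be planar, and take $z=(N-1)e_j$. For $k\ne j$, choose $f_k\in A$ with $f_kw^j=w_{z+e_k}$. The tensor $c_{kms}=\langle f_kf_mf_sw^j,w^j\rangle$ is symmetric, and $c_{kms}=f_s(\ell_{km}(z))$ for $k\ne m$. By hypothesis, $c_{lks}=0$ for distinct $l,k,s$. Then (N1) forces $c_{llk}c_{lkk}\ne0$ for $k\ne l$.

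Let $k\ne l$ and $m,p\notin\{l,k\}$. Expand both sides of
$$\langle f_lf_kw^j,f_mf_pw^j\rangle=\langle f_lf_mw^j,f_kf_pw^j\rangle$$
in the basis $(w_y)$. By Lemma 1(b), only the neighbours of the corner contribute. Hence $\sum_sc_{lks}c_{mps}=\sum_sc_{lms}c_{kps}$, that is,
$$c_{llk}c_{lmp}=(c_{lmm}-c_{lkk})c_{kmp}.$$
Taking $p=m$ gives $c_{lmm}\ne c_{lkk}$. Taking $p\ne m$ then gives $c_{kmp}=0$. So all sides through $j$ are planar. Repeating the argument at the other corners shows that every triple with zero outside part is planar.

Now induct on the size of the outside part $z'\ne0$ of a triple containing $j$ and $m$. Put $z=z'+(N-1-|z'|)e_j$, and reduce (C2) modulo $\ell_{jm}(z)$. The terms with $z_k>0$ vanish by induction, leaving
$$\sum_{k\ne j,m;\ z_k=0}\bar\ell_{jk}(z)\wedge\bar\ell_{km}(z)=0. \tag{4}$$

Fix $p$ with $z'_p>0$, and let $k$ occur in (4). At the point $z'+(N-1-|z'|)e_p$, the three triples in $\{j,k,m,p\}$ that contain $p$ are planar by induction. So the six edge vectors of this quadruple span a 3-space. By Lemma 1(c), the same holds at $z$. Thus $\bar\ell_{km}=a_k\bar\ell_{jk}+b_k\bar\ell_{jp}$, and (4) gives $b_k=0$ for every $k$. ∎

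**Lemma 3.** If the side $\{j,l\}$ is not planar, then $f^j_{l,r}\parallel f^j_{l,0}$ for all $r$.

*Proof.* Put $\zeta=re_l+(N-2-r)e_j$ and $z=\zeta+e_j$. Let $(f_m)$ be dual to $(\ell_{jm}(z))$, and let $f'=f^j_{l,r+1}$. For indices outside $\{j,l\}$, put
$$\Gamma_{km}=f_m(\ell_{lk}(z)),\qquad \varepsilon(k,k')=f'(\ell_{jk}(\zeta+e_{k'})).$$
Reducing (C2) for the pair $j,l$ modulo $\ell_{jl}(z)$ shows that $\Gamma$ is symmetric.

Apply (C1) to the paths from $\zeta+e_j+e_l$ to $\zeta+e_k+e_{k'}$, and evaluate on $f_m\wedge f'$. This gives
$$\Gamma_{km}\,\varepsilon(k',k)+\Gamma_{k'm}\,\varepsilon(k,k')=0\qquad(m\ne k,k'),$$
including the case $k=k'$.

By hypothesis, $\Gamma_{k'm}\ne0$ for some $k'\ne m$. Hence $\varepsilon(k',k')=\varepsilon(m,m)=0$. Suppose that $\varepsilon(k,k)\ne0$ for another $k$. Then $\Gamma_{km}=0$, and therefore $\varepsilon(k,k')=0$. So $f'$ kills the plane spanned by $\ell_{jk}$ and $\ell_{jk'}$ at $\zeta+e_{k'}$. This plane contains $\ell_{jk}(\zeta+e_k)$, a contradiction.

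Thus $f'$ kills $\ell_{jk}(\zeta+e_k)\parallel\ell_{jk}(z)$ for all $k\ne j,l$. Hence $f'\parallel f^j_{l,r}$. ∎

**Proposition 4.** If $n\ge5$ and $A$ is not planar, then the pair has the bases of some $\mathcal K(U)$, up to scaling and reordering.

*Proof.* By Lemmas 2 and 3, no side is planar, and $\ell_{jm}(z)=\kappa_{jm}(z)\xi_{jm}$ with fixed vectors $\xi_{jm}$ and nonzero scalars $\kappa_{jm}(z)$. For $\zeta\in\Delta_{N-2}$, put $T^k_{jm}=\kappa_{jm}(\zeta+e_k)$. For distinct indices, (C1) reads
$$T^j_{jm}T^m_{jk}=T^j_{jk}T^k_{jm}, \tag{5}$$
$$(T^j_{ik}T^k_{jm}-T^i_{jm}T^m_{ik})\,\xi_{ik}\wedge\xi_{jm}+(T^j_{im}T^m_{jk}-T^i_{jk}T^k_{im})\,\xi_{im}\wedge\xi_{jk}=0 .$$

Call $\{j,m\}$ *exceptional* for $\{i,k\}$ if $\xi_{ik}\wedge\xi_{jm}$ is a multiple of $\xi_{im}\wedge\xi_{jk}$ for one of the two orderings of $j,m$. In that case, the expansion of $\xi_{ik}$ in the basis $(\xi_{mp})_p$ involves $\xi_{mj}$ and no other $\xi_{mp}$ with $p\ne i,k$. So $m$ determines $j$, and the exceptional pairs are disjoint. For a pair that is not exceptional,
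$$T^j_{ik}/T^m_{ik}=T^i_{jm}/T^k_{jm}=T^m_{ik}/T^j_{ik}. \tag{6}$$

*Squares.* A complete graph on $n-2\ge3$ vertices stays connected when a matching is removed. So (6) shows that $\kappa_{ik}(z)^2$ depends only on $(z_i,z_k)$. Square (5) and take $\zeta_k=0$. This shows that the factor by which $\kappa_{jm}^2$ changes when $z_j$ increases depends only on $j$ and $z_j$. After rescaling the $\xi_{jm}$,
$$\kappa_{jm}(z)=\epsilon_{jm}(z)\sqrt{\eta_j(z_j)}\sqrt{\eta_m(z_m)},\qquad\eta_j(0)=1,\quad\epsilon_{jm}(z)=\pm1.$$
The signs satisfy (5) and (6) as well.

*Signs.* By (5) with $j=n$, we can change the signs of the $w_y$ so that $\epsilon_{nm}\equiv1$ for all $m$. For distinct $j,k,m\ne n$, (5) then gives $\epsilon^j_{jk}=\epsilon^n_{jk}$. It also shows that $\chi_{jkm}=\epsilon^m_{jk}\epsilon^n_{jk}$ is symmetric in its three indices.

Suppose that $\chi_{jkm}=-1$, and take a fifth index $p\notin\{j,k,m,n\}$. By (6), $\{m,n\}$ is exceptional for $\{j,k\}$. So $\{p,n\}$ and $\{m,p\}$ are not. The first fact gives $\chi_{jkp}=1$, and by symmetry $\chi_{jmp}=\chi_{kmp}=1$. The second gives $\chi_{jkm}\chi_{jkp}=\chi_{jmp}\chi_{kmp}$, a contradiction. Hence each $\epsilon_{jm}$ is constant, and we absorb it into $\xi_{jm}$.

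*The remaining coefficients.* With $\eta_k(-1)=0$, identity (C2) becomes
$$D_{jm}(z)\wedge\xi_{jm}+\sum_{k\ne j,m}\big(\eta_k(z_k)-\eta_k(z_k-1)\big)\,\xi_{jk}\wedge\xi_{km}=0 .$$
Each $k$ lies in a nonplanar triple $\{j,k,m\}$. Compare $z=re_k+(N-1-r)e_j$ with $r=0$, modulo $\xi_{jm}$. This gives $\eta_k(r)-\eta_k(r-1)=1$, so $\eta_k(r)=r+1$.

It follows that $D_{jm}$ is constant modulo $\xi_{jm}$. For $k\ne j,m$ we have
$$D_{jm}(\zeta+e_j)-D_{jm}(\zeta+e_k)=D_{jk}(\zeta+e_j)-D_{jk}(\zeta+e_m)\in\mathbb C\xi_{jm}\cap\mathbb C\xi_{jk}=0.$$
The same holds with $j$ and $m$ interchanged. So every $D_{jm}$ is constant, and $d(y)$ is linear in $y$.

Identify $w_y$ with $X^y/\sqrt{y!}$. Each $a\in A$ now acts as $\sum S_{jm}X_j\partial_m$ for a symmetric matrix $S$. The representation of $\mathfrak{gl}_n$ on forms of degree $N$ is faithful and preserves Jordan decompositions. So these matrices form an $n$-dimensional commuting space of diagonalizable matrices. They have a common orthonormal eigenbasis, which we take as the rows of $U$. By (N1), $U$ has no zero entry. Thus $A$ is the space $A$ of $\mathcal K(U)$. ∎

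## 5. Planar pairs are flat

**Proposition 5.** If $n\ge5$, the pair is nondegenerate, and $A$ is planar, then the pair is flat.

*Proof.* Choose $f_k\in A$ representing the common line of the $f^j_{k,0}$, scaled so that $\sum f_k$ is a scalar. These functions identify $E$ with the vectors in $\mathbb C^n$ of sum zero.

By (N2), $B$ has a basis $\lambda_1,\dots,\lambda_n$ with $\lambda_k(Ne_j)=\delta_{jk}$, and $\sum\lambda_k=1$. Put $\lambda=(\lambda_1,\dots,\lambda_n)$. For neighbours $y,y'$ with edge vector $\ell(y,y')$, put
$$\omega(y,y')=\ell(y,y')\wedge(\lambda(y')-\lambda(y))\in\Lambda^2E.$$
Call the edge *good* if $\omega(y,y')=0$.

**Step 1: sides are straight.** Fix $k$ and consider
$$K(y)=\sum_{y'}f_k(\ell(y,y'))\,\Big(\frac{v^i(y')}{v^i(y)}\Big)_{i}\otimes(\lambda(y')-\lambda(y))\in\mathbb C^n\otimes E.$$
Its entries are $((f_k\lambda_m-\lambda_mf_k)v^i)(y)/v^i(y)$. They belong to $B$, since $A$ preserves $G^i_1=Bv^i$. Hence
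$$K(y)=\sum_j\lambda_j(y)K(Ne_j). \tag{7}$$

By (N2), the map $a\mapsto\vec a=(a(Ne_i))_i$ is a bijection $A\to\mathbb C^n$. Take $y=Ne_j$ and $y'=y+e_m-e_j$. The first tensor factor above is then a nonzero multiple of $\vec f_m$ plus a multiple of $\vec1$.

Reduce this factor modulo $\operatorname{span}(\vec1,\vec f_k)$. For $j\ne k$, only $m=k$ contributes, so $K(Ne_j)$ becomes zero. In $K(Ne_k)$, every $m\ne k$ contributes, and the second factors form a basis of $E$ by (N2). So $K(Ne_k)$ becomes a tensor of rank $n-2\ge3$.

If $y$ lies on a side not containing $k$, then $K(y)$ has at most two nonzero terms. So (7) forces $\lambda_k(y)=0$. Thus $\lambda$ maps each side into the line through its two corners, and all edges in sides are good.

Now take the $m$-th component of (7) at $y=(N-1)e_j+e_l$, with $j,k,l,m$ distinct. It gives $\lambda_m((N-2)e_j+e_k+e_l)=0$. By Lemma 1(a), no line contains $N+2$ of the points $\lambda(y)$. Therefore
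$$\lambda((N-2)e_j+e_k+e_l)\ \text{ has support exactly }\{j,k,l\}. \tag{8}$$

**Step 2: a local identity.** Let $P$ be a polynomial in $\lambda$ of degree at most $s\le2$, and put
$$\Omega_{i,P}(y)=\sum_{y'}\omega(y,y')P(y')\,v^i(y')/v^i(y).$$
The components of $\omega$ are the matrix entries of differences of commutators between $A$ and $B$. These map $G^i_s$ into $G^i_{s+1}$. So $\Omega_{i,P}$ is a polynomial in $\lambda$ of degree at most $s+1$.

Let $(S_s)$ be the statement that all these polynomials vanish. The edges at the corners are good, so $(S_0)$ holds.

Fix $j$, and call $N-y_j$ the *level* of $y$. Let $y_j\ge1$, and suppose that all edges between the level of $y$ and the preceding level are good. For $k\ne j$, put
$$y^k=y+e_k-e_j,\qquad \ell_k=\ell(y,y^k),\qquad\lambda(y^k)-\lambda(y)=\sum_m\sigma_{km}\ell_m.$$

Consider an edge from $y$ to $y+e_m-e_k$ within the level. Its endpoints have a common neighbour on the preceding level. By planarity and Lemma 1(c), its $\omega$ is a multiple $c_{km}\ell_k\wedge\ell_m$. So the $\ell_k\wedge\ell_m$ component of $(S_s)$ is
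$$\sigma_{km}\Psi(y^k)-\sigma_{mk}\Psi(y^m)+c_{km}\Psi(y+e_m-e_k)-c_{mk}\Psi(y+e_k-e_m)=0. \tag{9}$$
Here $\Psi=Pv^i$, and points outside $\Delta$ are omitted. Polynomials of degree $s$ take arbitrary values at $s+1$ distinct points. So if at most $s+1$ terms are present in (9), all their coefficients vanish.

**Step 3: $(S_1)$ holds.** Let $y=(N-1)e_j+e_k$ and $m\ne j,k$. Then $\sigma_{km}=0$ by Step 1, and (9) gives
$$\sigma_{mk}\,v^i(y^m)=c_{km}\,v^i((N-1)e_j+e_m)\quad\text{for all }i.$$
Suppose that the edge from $y$ to $(N-1)e_j+e_m$ is not good. This identity and its version with $k,m$ interchanged then make the vectors $(v^i)_i$ at the two ends proportional. That contradicts the independence of $\vec1,\vec f_k,\vec f_m$.

Hence $c_{km}=\sigma_{mk}=0$. The other off-diagonal $\sigma$ vanish by (8). So all edges at level-one points are good, for every choice of $j$.

For $\deg P\le1$, the quadratic $\Omega_{i,P}$ therefore vanishes at three points of each line joining two corners. It vanishes on all these lines, so it is zero.

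**Step 4: $(S_2)$ holds.** At $y=(N-2)e_j+2e_k$, identity (9) has only two terms. So $c_{km}=0$ for all $m$, by $(S_1)$.

Put $z=(N-2)e_j+e_k$. Among the points $z+e_p$, all edges from $z+e_j$ and from $z+e_k$ are now good. For $m,p\notin\{j,k\}$, the difference $\lambda(z+e_p)-\lambda(z+e_m)$ lies in the planes of both $\{j,m,p\}$ and $\{k,m,p\}$. These planes meet in $\mathbb C\ell_{mp}(z)$. So all edges within level two are good. By (9) and $(S_1)$, so are all edges from level two to level three.

For $\deg P\le2$, the cubic $\Omega_{i,P}$ vanishes at four points of each line joining two corners, since $N\ge3$. It is therefore a combination of monomials $\lambda_j\lambda_k\lambda_l$ with distinct indices. It also vanishes at the points (8), so it is zero.

**Step 5: conclusion.** Induct on the level, and within a level induct on $y_m$ along each line of direction $e_m-e_k$. At each stage, the last term of (9) is absent or already zero. By $(S_2)$, the other three coefficients vanish. Hence all edges between consecutive levels are good.

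For $k\ne j$, every point of the facet $y_k=0$ is joined to $Ne_j$ by such edges inside the facet. Their edge vectors are killed by $f_k$. So $\lambda_k=0$ on the facet. ∎

## 6. Flat pairs

In this section $n\ge3$, and the pair is flat and satisfies (N1).

**Lemma 6.** For every $i$ and every $r<N$, some nonscalar $h_{i,r}\in A$ vanishes on the slice $x_i=r$. The same holds for $B$.

*Proof.* By duality, assume that some $h_{i,0}$ exists. Suppose that $h_{i,0},\dots,h_{i,r-1}$ exist, with product $H_r$. By Lemma 1(a) and a dimension count, $H_r\mathcal P_{N-r}$ is the space of all functions vanishing for $x_i<r$. Hence $H_r(x)\ne0$ for $x_i\ge r$, and
$$F^j_k\cap G^i_{N-r}=H_r\mathcal P_{k-r}\,w^j\qquad(r\le k\le N).$$

Let $r<N$, and suppose that $h_{i,r}$ does not exist. Then $Y=H_rAw^j$ has an $n$-dimensional image in
$$G^i_{N-r}/G^i_{N-r-1}=\operatorname{Sym}^{N-r}(B/\mathbb C).$$
Since $BY\subset H_{r-1}\mathcal P_2w^j$, the products of this image with linear forms span a space of dimension at most $\dim\mathcal P_2-\dim\mathcal P_1=\binom n2$.

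This contradicts a count in the style of Macaulay. List $n$ distinct leading monomials of the image in increasing order. Each has $n-1$ multiples in the next degree, and two monomials share at most one. The last monomial has at least one new multiple. So there are at least $\binom n2+1$ multiples in total.

Thus all $h_{i,r}$ exist for this $i$. For every $j$, the nonzero vector $H_{N-1}w^j$ lies in $F^j_{N-1}\cap G^i_1$. It equals $bv^i$ for some $b\in B$ that vanishes on the facet $y_j=0$. Applying the same argument to $B$, and then again to $A$, completes the proof. ∎

For $|z|\le N$, put $H_z=\prod_i\prod_{r<z_i}h_{i,r}$. Its support is $\{x\ge z\}$.

Let $|z|<N$. At the points $z+(N-|z|)e_k$, the functions $h_{i,z_i}$ have a nonsingular diagonal matrix of values. Taking $z=0$ and $z=(N-1)e_i$ proves (N2), which completes Theorem 1. In general, the $h_{i,z_i}$ form a basis of $A$, and
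$$1=\sum_ic_i(z)h_{i,z_i}\qquad\text{with all }c_i(z)\ne0. \tag{10}$$

Let $\xi_{jl}=\xi_{lj}$ span the common line of the edge vectors on the side $\{j,l\}$.

**Lemma 7.** For $j\ne l$ there is a constant $C_{jl}\ne0$ such that
$$w^j(x)\,w^l(x)\,H_x(x)=C_{jl}\prod_i\prod_{r<x_i}h_{i,r}(\xi_{jl}). \tag{11}$$
The pair is determined up to isomorphism by $A$, as a space of functions on $\Delta$, together with the lines $\mathbb C\xi_{jl}$.

*Proof.* Among the degree $N$ leading forms in Lemma 1(b), only the one for $y=Ne_l$ is nonzero at $\xi_{jl}$. So for $P\in\mathcal P_N$, the number $\langle Pw^j,w^l\rangle$ is a fixed nonzero multiple of the degree $N$ part of $P$ at $\xi_{jl}$. Taking $P=H_x$ gives (11).

Using a third index, (11) determines each ratio $w^j/w^l$ up to a constant. So the lines $\mathbb Cw^j$ are determined, up to a rescaling of the $v_x$. They determine the spaces $F^j_k=\mathcal P_kw^j$, and hence the lines $\mathbb Cw_y=\bigcap_jF^j_{N-y_j}$. Finally, $B$ consists of the operators that are diagonal in $(w_y)$ and map $v^1$ into $G^1_1$. ∎

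### Proof of Theorem 3

**Step 1: an orthogonal matrix.** Divide (11) at $z+e_i$ by (11) at $z+e_k$. As a function of $j\ne l$, the ratio $h_{i,z_i}(\xi_{jl})/h_{k,z_k}(\xi_{jl})$ then has the form $p_jp_l$. Normalize so that $h_{1,0}(\xi_{jl})=1$. We obtain vectors $p(i,r)$ with nonzero entries such that
$$h_{i,r}(\xi_{jl})=p_j(i,r)\,p_l(i,r).$$

For $|z|<N$, let $P(z)$ be the matrix with rows $p(i,z_i)$. By (10), its columns are orthogonal for the form $\operatorname{diag}(c_i(z))$. By (N1), any $n-1$ of its columns are independent. If $P(z)$ were singular, all its columns would be isotropic. They would span a totally isotropic space of dimension $n-1>n/2$, which is impossible.

So $P(z)$ is invertible. After rescaling the $h_{i,0}$ and the $\xi_{jl}$, we may assume that $c_i(0)=1$ and that $U=P(0)$ is orthogonal.

**Step 2: two cases.** This step is a form of Castelnuovo's lemma on quadrics. Fix $p=p(i,r)$, and write $h_{i,r}=\sum_k\gamma_kh_{k,0}$. Then
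$$U^T\operatorname{diag}(\gamma)\,U=pp^T+\operatorname{diag}(d)$$
for some $d$. So the rows $U_k$ satisfy
$$(\gamma_k-d_j)U_{kj}=(p\cdot U_k)\,p_j .$$

If some $p\cdot U_k$ vanishes, then $d$ is constant and $p$ is parallel to a row of $U$. That row is $U_i$, because $P(re_i)$ is invertible. Otherwise, the matrix $(1/U_{kj})$ has rank two.

Suppose first that $p(i,r)\parallel U_i$ for all $i$ and $r$. Then $h_{i,0}(x)=\phi_i(x_i)$, with $\phi_i(0)=0$ and $\sum_i\phi_i(x_i)=1$. Since $n\ge3$, comparing neighbours shows that all increments of all the $\phi_i$ are equal. So $h_{i,0}=x_i/N$, and its value at $\xi_{jl}$ is $U_{ij}U_{il}$. By Lemma 7, the pair is $\mathcal K(U)$.

From now on, assume that some $p(i,r)$ is not parallel to $U_i$.

**Step 3: points on the projective line.** Write $1/U_{kj}=[t_{k,0},\beta_j]$. The $\beta_j$ are pairwise nonparallel. Evaluating on the $h_{k,0}$ gives
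$$[\beta_j,\beta_l]\xi_{jl}+[\beta_l,\beta_m]\xi_{lm}+[\beta_m,\beta_j]\xi_{mj}=0 .$$
By Lemma 2, $A$ is planar.

Evaluating the same relation on $h_{i,r}$ gives $1/p_j(i,r)=[t_{i,r},\beta_j]$ for some $t_{i,r}\in\mathbb C^2$. For $|z|<N$, the vectors $t_i=t_{i,z_i}$ are pairwise nonparallel, since $P(z)$ is invertible.

We can therefore identify $E$ with the binary forms of degree $n-2$, so that $\xi_{jl}=\prod_{k\ne j,l}[\,\cdot\,,\beta_k]$. After rescaling $h_{i,r}$, its linear part is the evaluation $\hat t_{i,r}$. By (11),
$$\frac{w^j(x)}{w^k(x)}=\text{const}\cdot\prod_i\prod_{r<x_i}\frac{[\beta_k,t_{i,r}]}{[\beta_j,t_{i,r}]}. \tag{12}$$

There is only one linear relation among the $\hat t_i$. So
$$c_i(z)^{-1}=\rho(z)\prod_{m\ne i}[t_i,t_m]$$
for some $\rho(z)\ne0$. For $z\in\Delta_{N-1}$, evaluating on the $h_{m,z_m}$ now gives
$$\theta(z+e_i)-\theta(z+e_k)=\rho(z)\,[t_i,t_k]\prod_{m\ne i,k}[\,\cdot\,,t_m]. \tag{13}$$

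Let $\zeta\in\Delta_{N-2}$, $t_i=t_{i,\zeta_i}$ and $t'_i=t_{i,\zeta_i+1}$. Sum (13) around the triangle with vertices $\zeta+e_i+e_k$, $\zeta+e_k+e_m$, $\zeta+e_m+e_i$. This gives
$$\sum_{\rm cyc}[t_k,t_m]\,\rho(\zeta+e_i)\,t'_i=0.$$
The $t_i$ satisfy the same relations $\sum_{\rm cyc}[t_k,t_m]t_i=0$. Hence there is a linear map $g_\zeta$ of $\mathbb C^2$ with
$$g_\zeta t_i=\rho(\zeta+e_i)\,t'_i\qquad\text{for all }i. \tag{14}$$

**Step 4: the maps $g_\zeta$ are proportional.** Fix $j$, and define $s_\zeta$ by $[s_\zeta,\cdot\,]=[\beta_j,g_\zeta\,\cdot\,]$. By (14), $[s_\zeta,t_i]\ne0$ for all $i$. Choose $k\ne j$ with $[\beta_k,s_\zeta]\ne0$.

Applying (10) twice gives the following identity of functions on $\Delta$:
$$H_\zeta\frac{w^j}{w^k}=\sum_{i,m}c_i(\zeta)\,c_m(\zeta+e_i)\,\frac{w^j}{w^k}(\zeta+e_i+e_m)\,H_{\zeta+e_i+e_m}.$$
We evaluate the degree $N$ part of the right side at $\varphi\in E$. We use (12) and Lagrange's formula for forms $\psi$ of degree $n-1$:
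$$\sum_i\frac{\psi(t_i)}{[s,t_i]\prod_{m\ne i}[t_i,t_m]}=\frac{\psi(s)}{\prod_i[s,t_i]} .$$

Take $\psi=\varphi\,[\beta_k,\cdot\,]$. Summing over $m$, with $s=\beta_j$, leaves a nonzero constant times
$$\varphi(\beta_j)\prod_i\prod_{r<\zeta_i}\varphi(t_{i,r})\cdot\sum_i\frac{\psi(t_i)}{\rho(\zeta+e_i)[\beta_j,t'_i]\prod_{m\ne i}[t_i,t_m]}.$$
Here $\rho(\zeta+e_i)[\beta_j,t'_i]=[s_\zeta,t_i]$, so Lagrange's formula applies again. The degree $N$ part is therefore a nonzero multiple of
$$\hat\beta_j\,\hat s_\zeta\prod_i\prod_{r<\zeta_i}\hat t_{i,r}. \tag{15}$$

On the other hand, $H_\zeta w^j\in F^j_{N-2}$ involves only those $w_y$ with $y_j\ge2$. By Lemma 1(b) at the corner $k$, the form (15) is divisible by $f^k_{j,0}f^k_{j,1}$. We have $f^k_{j,0}\parallel\hat\beta_j$, and by planarity the line of $f^k_{j,1}$ does not depend on $k$.

Hence $f^k_{j,1}\parallel\hat\beta'_j$ for a vector $\beta'_j$ that is independent of $k$ and $\zeta$. For each $\zeta$, this vector is parallel either to $s_\zeta$ or to some $t_{i,r}$ with $r<\zeta_i$.

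The second alternative never occurs. If it did, fix that $i$ and take the least $r$ with $\beta'_j\parallel t_{i,r}$. Put $\zeta=re_i+(N-2-r)e_m$ with $m\ne i$. For this $\zeta$, the vector $t_{i,r}$ is parallel neither to $s_\zeta$ nor to any of the $t$'s in (15), a contradiction.

So $s_\zeta\parallel\beta'_j$ for all $\zeta$. The $\beta'_j$ are pairwise nonparallel, by Lemma 1(b) at $z=e_j+e_l+(N-3)e_k$. Thus the adjugate of every $g_\zeta$ maps the $n\ge3$ distinct lines $\mathbb C\beta_j$ onto the distinct lines $\mathbb C\beta'_j$. All the $g_\zeta$ are therefore nonzero multiples of one $g\in SL_2$. By the assumption at the end of Step 2, $g\ne\pm I$.

**Step 5: identification.** Put $\alpha_i=t_{i,0}$. Rescale so that $t_{i,r}=g^r\alpha_i$, and rescale the $h_{i,r}$ accordingly. By (14), $g^{-1}g_\zeta$ has at least three eigenlines, so it is a scalar. Hence $\rho(\zeta+e_i)$ does not depend on $i$, and $\rho$ is constant on $\Delta_{N-1}$.

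Comparing (13) with (2) shows that $A$ is the function space of $\mathcal M(g,\alpha,\beta)$. The vectors $\xi_{jl}$ agree with (3). It remains to check admissibility.

The conditions involving the $\alpha_i$ were obtained in Step 3. If $g^r=\pm I$ with $1\le r\le N$, then $\theta(Ne_1)=\theta((N-r)e_1+re_2)$, contrary to Lemma 1(a).

Finally, suppose that $\beta_k\parallel g^{-r}\beta_j$ with $j\ne k$ and $1\le r<N$. Then (12) telescopes to
$$\frac{w^j(x)}{w^k(x)}=\text{const}\cdot\prod_{c<r}\prod_i[t_{i,x_i},g^{-c}\beta_j].$$
This is a product of $r$ elements of $A$. So $w^j\in F^k_{N-1}$, which is false.

The data are admissible, and Lemma 7 identifies the pair with $\mathcal M(g,\alpha,\beta)$. ∎

### Proof of Theorem 2

If $A$ is not planar, apply Proposition 4. If $A$ is planar, the pair is flat by Proposition 5, and Theorem 3 applies. ∎

## 7. The polynomials

For $\mathcal M(g,\alpha,\beta)$ and a fixed $j$, Lemma 1 shows that $w_y(x)/w^j(x)$ is a polynomial of total degree $N-y_j$ in $n-1$ variables. If $g=\operatorname{diag}(q^{1/2},q^{-1/2})$ and $\alpha_i=(a_i,1)$, these variables are the first $n-1$ elementary symmetric functions of $a_1q^{x_1},\dots,a_nq^{x_n}$.

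The polynomials are orthogonal on $\Delta$ for the weight $w^j(x)^2$. By (11), this weight is proportional to
$$\prod_{i=1}^n\prod_{r<x_i}\frac{\prod_{l\ne j}[t_{i,r},\beta_l]}{[t_{i,r},\beta_j]\;[x_i-r]_g\prod_{k\ne i}[t_{k,x_k},t_{i,r}]} .$$
The off-diagonal coefficients of their recurrences are given by (3). The dual polynomials are obtained by replacing $(g,\alpha,\beta)$ with $(g^{-1},\beta,\alpha)$. The case $q=1$ is that of a unipotent $g$, and the analogues of the Hahn families arise by placing some $\alpha_i$ or $\beta_j$ at a fixed point of $g$.

## References

[AS] S. Arthamonov, Sh. Shakirov, *Genus two generalization of $A_1$ spherical DAHA*, arXiv:1704.02947.

[BC] P. Baseilhac, N. Crampé, *The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions*, arXiv:2607.20043.

[BKZZ] E. Bannai, H. Kurihara, D. Zhao, Y. Zhu, *Multivariate $P$- and/or $Q$-polynomial association schemes*, arXiv:2305.00707.

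[CZ] N. Crampé, M. Zaimi, *Factorized $A_2$-Leonard pair*, arXiv:2312.08312.

[DS] J. F. van Diejen, J. V. Stokman, *Multivariable $q$-Racah polynomials*, Duke Math. J. 91 (1998), 89–136.

[GR] G. Gasper, M. Rahman, *Some systems of multivariable orthogonal $q$-Racah polynomials*, Ramanujan J. 13 (2007), 389–405.

[Gr] R. C. Griffiths, *Orthogonal polynomials on the multinomial distribution*, Austral. J. Statist. 13 (1971), 27–35.

[Gu] R. A. Gustafson, *A Whipple's transformation for hypergeometric series in $U(n)$ and multivariable hypergeometric orthogonal polynomials*, SIAM J. Math. Anal. 18 (1987), 495–530.

[I1] P. Iliev, *Bispectral commuting difference operators for multivariable Askey–Wilson polynomials*, arXiv:0801.4939.

[I2] P. Iliev, *A Lie-theoretic interpretation of multivariate hypergeometric polynomials*, Compos. Math. 148 (2012), 991–1002.

[IT] P. Iliev, P. Terwilliger, *The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb C)$*, arXiv:1006.5062.

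[L] D. A. Leonard, *Orthogonal polynomials, duality and association schemes*, SIAM J. Math. Anal. 13 (1982), 656–663.

[R1] H. Rosengren, *An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)*, arXiv:math/0312310.

[R2] H. Rosengren, *Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$*, arXiv:1003.3730.

[T] P. Terwilliger, *Two linear transformations each tridiagonal with respect to an eigenbasis of the other*, Linear Algebra Appl. 330 (2001), 149–203.

[TF] L. A. Takhtajan, L. D. Faddeev, *The quantum method of the inverse problem and the Heisenberg XYZ model*, Russian Math. Surveys 34:5 (1979), 11–68.

[Z] Y. Zhu, *Trivariate $P$- and $Q$-polynomial structures for interior shells of the Grassmann scheme*, arXiv:2610.19974.
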